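# Two colours on a large set: a short proof of a theorem of Shelah

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu=\mu^{<\mu}<\theta<\chi$, with $\chi$ strongly inaccessible Mahlo. We give a short proof of Shelah's theorem that, consistently, $2^\mu=\chi\to[\theta]^2_{\sigma,2}$ for all $\sigma<\mu$, together with the accompanying forcing axiom. The chain condition is proved by induction on intervals of the iteration. Its one non-routine step is a symmetry argument.

## §0 Introduction

Sierpiński's colouring shows that $2^\mu\not\to(\mu^+)^2_2$. So the most one can ask of all colourings of pairs from $2^\mu$ is that each take only two values on some large set. Shelah proved this consistent for $\mu=\aleph_0$ and sets of size $\aleph_1$ in [Sh:276, §2], and returned to it in [Sh:288]. In [Sh:546, 1.12, 1.13] he obtained it from a Mahlo cardinal, for every $\mu=\mu^{<\mu}$ and sets of any prescribed size.

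We reprove that theorem (1.11 below), for every such $\mu$ and with both versions of its forcing axiom. No result of those papers is assumed.

The recent [Sh:1258] obtains such relations below $2^\mu$, without large cardinals. It assumes some instances of GCH, and its theorem includes no forcing axiom. Its proof uses systems of elementary submodels, controls the overlaps between the systems of different stages, and amalgamates isomorphic conditions through all these stages at once. Here we treat one system at a time and never compare two.

One point must be qualified. As in [Sh:546, 1.15], the forcing begins with an Easton-support preparation. We show that it changes no cofinality outside the intervals $(\nu^+,2^\nu]$, where $\nu$ is a singular limit of inaccessibles. These intervals are empty under the singular cardinal hypothesis. In particular they are empty in $L$, where $\chi$ is still Mahlo, so the consistency result is unaffected.

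In [Sh:546] preservation is asserted without this exception. We do not prove that, and we do not see how to get it for the preparation used there. Compare [Sh:595]: the product of the Cohen forcings below a singular $\nu$ adds a Cohen subset of $\nu^+$, and so collapses $2^\nu$ to $\nu^+$.

### Preliminaries

**0.A.** Throughout, $\mu=\mu^{<\mu}<\kappa<\chi$, the cardinal $\chi$ is strongly inaccessible Mahlo, and $\theta=(2^\kappa)^+$. So $\theta=\theta^\mu>\mu^+$ is regular. *Small* means of cardinality $<\mu$. Forcing notions are quasi orders with a least element, and $p\le q$ means that $q$ is stronger.

**0.B.** The word *complete* has one of two meanings, fixed for the whole proof.

1. *$\mu$-complete*: increasing sequences of length $<\mu$ have upper bounds.
2. *$(<\mu)$-strategically complete*: for each $\zeta<\mu$, player I has a strategy that always gives him a move in the following game. The players build an increasing sequence in $\zeta$ rounds. Player I moves first in each round, and opens with the least element.

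In the first case any choice of upper bounds is such a strategy.

**0.C.** Besides Fodor's lemma and the $\Delta$-system lemma, we use the following classical facts (see [Je], [Ha]).

- Finite support iterations of Knaster forcings are Knaster.
- A stationary subset of $\chi$ splits into $\chi$ stationary sets.
- (Easton) If $R_0$ is $\tau^+$-c.c. and $R_1$ is $\tau^+$-complete, then every $\tau$-sequence of ordinals in $V^{R_0\times R_1}$ lies in $V^{R_0}$.
- (Free sets) If $|W|>\theta^+$ and $f:W\to[W]^{\le\theta}$, then some $W'\subseteq W$ of size $|W|$ satisfies $j\notin f(i)$ for all distinct $i,j\in W'$.

**Definition 0.1.** $\chi\to[\theta]^2_{\sigma,2}$ means that every $c:[\chi]^2\to\sigma$ takes at most two values on $[H]^2$ for some $H\subseteq\chi$ of order type $\theta$.

**Question.** Can the exceptional intervals be removed from 1.11?

## §1

The forcing is Shelah's in its main lines. From [Sh:276] and [Sh:546] we take the iteration with restricted memory, the isomorphic supports, and the choice of two colours by density. From [Sh:546] we also take the coherent guessing, the covering of initial segments by $\mu$ two-coloured sets, and the copying of conditions to a fixed support. Claim 1.5 is the iteration argument of [Sh:80] and [ShSt:154a]. The form of the induction in 1.10 appears in [Sh:288, §1].

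What changes is the proof of the chain condition. In [Sh:546] it concerns pairs of subiterations and needs a calculus of strategies projecting to one another. The final amalgamation is left to [Sh:276]. We use only the ordinary game, on intervals of the iteration. We then find a common upper bound that is symmetric in corresponding points, and the amalgamation follows from this symmetry (1.9).

**1.1 Definition.** Let $S=\{i<\mu^+:\operatorname{cf}(i)=\mu\}$. "Almost all $i$" means all $i\in S$ in some club.

1) Suppose $\mu>\aleph_0$, and fix a limit ordinal $\varepsilon<\mu$. The game $*^\varepsilon_\mu[Q]$ has $\varepsilon$ rounds. In round $\zeta$, for almost all $i$, player I chooses an upper bound $q_i^\zeta$ of $\{p_i^\xi:\xi<\zeta\}$ and announces an ordinal $f_\zeta(i)<i$. Player II then chooses $p_i^\zeta\ge q_i^\zeta$. In round $0$, each $q_i^0$ is the least element and $f_0=0$.

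Call $i<j$ *matched* if $f_\zeta(i)=f_\zeta(j)$ for all $\zeta$. Player I wins if he can always move and, for some club $E$, the set $\{p_i^\zeta,p_j^\zeta:\zeta<\varepsilon\}$ has an upper bound whenever $i<j$ in $E\cap S$ are matched. We say that $Q$ satisfies $*^\varepsilon_\mu$ if I has a winning strategy.

2) For $\mu>\aleph_0$, $Q$ is *good* if it is complete and satisfies $*^\varepsilon_\mu$. For $\mu=\aleph_0$, *good* means Knaster.

Player I may always strengthen a prescribed move, or strengthen II's move before answering it. He counts the difference as part of II's move.

**1.2 Observation.**

1) Instead of an ordinal, I may announce any small set of finite sequences of ordinals $<i$.

2) Given small functions $\varphi_i$ with values in $[\mu]^{<\mu}$, he can make announcements ensuring that $\varphi_i\cup\varphi_j$ is a function for all matched $i<j$ in a club.

3) Good forcing notions are $\mu^+$-c.c.

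4) A complete forcing satisfying $*^\varepsilon_\mu$ satisfies $*^{\varepsilon'}_\mu$, where $\varepsilon'$ is the ordinal power $\omega^\varepsilon$.

*Proof.* 1) List all small sets of finite sequences from $\mu^+$ in order type $\mu^+$. For almost all $i$, those with entries below $i$ have index below $i$.

2) List the union of the domains as $\{z_\xi:\xi<\mu^+\}$. Announce the pairs $(\xi,\varphi_i(z_\xi))$ with $\xi<i$, using only the first index of each $z$. For a club of $j$, the domains of all $\varphi_i$ with $i<j$ are listed before $j$.

3) Let II open with the given conditions. By Fodor's lemma and $\mu^{<\mu}=\mu$, every club contains a matched pair.

4) For $0<\zeta<\varepsilon$, player I makes the $\zeta$-th move of his old strategy in round $\omega^\zeta$. Between these rounds he follows a completeness strategy at each $i$. He treats the resulting upper bounds as II's moves in the old game. $\square_{1.2}$

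By (4), we may and do assume that $\varepsilon$ is additively indecomposable; this only strengthens the axiom in 1.11. So an auxiliary play begun in any round still has length $\varepsilon$.

**1.3 Definition.** An *iteration* is a sequence $\langle a_\beta,\dot Q_\beta:\beta<\chi\rangle$, or an initial segment of one, satisfying the following recursive requirements. Call $a\subseteq\chi$ *closed* if $\beta\in a$ implies $a_\beta\subseteq a$. In particular, ordinals are closed.

(a) $a_\beta\subseteq\beta$ is closed and $|a_\beta|\le\theta$.

(b) $\dot Q_\beta$ is a nice $P_{a_\beta}$-name of a complete forcing notion with universe $\theta$. Smaller forcing notions are put in this form by repeating elements.

(c) For closed $a$, $P_a$ consists of the functions $p$ with small domain $\subseteq a$ such that each $p(\beta)$ is a nice $P_{a_\beta}$-name of an ordinal $<\theta$. We let $p\le q$ if $\operatorname{dom}p\subseteq\operatorname{dom}q$ and $q{\restriction}a_\beta\Vdash p(\beta)\le q(\beta)$ for all $\beta\in\operatorname{dom}p$.

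For closed $a\subseteq b$ and generic $G_a\subseteq P_a$, let $P_{a,b}$ consist of the conditions with domain $\subseteq b\setminus a$. Order it by: $p\le q$ if $g\cup p\le g\cup q$ for some $g\in G_a$.

The *type* of a closed set $a$ is the iteration obtained by restricting to $a$ and renaming the coordinates by the order isomorphism onto $\operatorname{otp}(a)$. If $|a|\le\theta$, its type lies in $V_{\theta^+}$. The order isomorphism between closed sets of the same type induces an isomorphism of their forcings.

Suppose two players build an increasing sequence of conditions. Player I *guards* the coordinate $\beta$ if, once $\beta$ is in the domain, he always puts there a name for the answer to the earlier entries given by a fixed completeness strategy for $\dot Q_\beta$. This strategy is a $P_{a_\beta}$-name, for a game long enough to supply a final upper bound.

**1.4 Claim.** Let $a\subseteq b$ be closed.

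1) If $p\in P_b$ and $p{\restriction}a\le q\in P_a$, then $q\cup p{\restriction}(b\setminus a)$ is above $p$ and $q$. Hence $P_a\lessdot P_b$, with quotient $P_{a,b}$, and $p$ forces a statement about $V[G_a]$ iff $p{\restriction}a$ does.

2) Suppose I guards all coordinates outside $a$ along $\langle p^\xi:\xi<\zeta\rangle$, where $\zeta<\mu$. Any upper bound in $P_a$ of the $p^\xi{\restriction}a$ becomes an upper bound of the $p^\xi$ on adding his next answers at the coordinates in $\bigcup_\xi\operatorname{dom}p^\xi\setminus a$.

3) $P_b$ and $P_{a,b}$ are complete, and (1) and (2) hold in quotients too.

4) Suppose $\mu>\aleph_0$, $P_{\alpha,\beta}$ is good, and $d_i$ is closed with $\alpha\subseteq d_i\subseteq\beta$ for $i\in S$. Then I also wins the game in which the $i$-th conditions of both players are confined to $d_i$. The final upper bounds are taken in $P_{\alpha,\beta}$.

*Proof.* 1) This is immediate from the definition of the order.

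2) By induction on $\beta$, the resulting condition restricted to $\beta$ is above all $p^\xi{\restriction}\beta$. So it forces that the entries at $\beta$ form a play, and that I's answer bounds them.

3) For $P_b$ use (2) with $a=\emptyset$. In the $\mu$-complete case, simply take names of upper bounds coordinatewise. It follows that small sets of conditions in $V[G_a]$ lie in $V$, and that small subsets of $G_a$ have upper bounds in $G_a$. So the same arguments apply in quotients.

4) Player I keeps a private play by his winning strategy. When it prescribes $q_i$, he plays $q_i{\restriction}d_i$. When II answers $p_i$, he enters $p_i\cup q_i{\restriction}(\beta\setminus d_i)$ in the private play. $\square_{1.4}$

**1.5 Claim.** $P_{\alpha,\beta}$ is good in $V[G_\alpha]$ in each of the following cases.

(a) There is an increasing continuous sequence $\langle\gamma_\nu:\nu\le\nu^*\rangle$ from $\alpha$ to $\beta$, with $\nu^*\le\mu^+$, such that each $P_{\gamma_\nu,\gamma_{\nu+1}}$ is forced to be good.

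(b) $\operatorname{cf}(\alpha)\ne\mu^+$, $\operatorname{cf}(\beta)>\mu^+$, and $P_{\gamma,\gamma'}$ is forced to be good whenever $\alpha\le\gamma<\gamma'<\beta$ and $\operatorname{cf}(\gamma)\ne\mu^+$.

*Proof.* For $\mu=\aleph_0$, case (a) is in 0.C, and in case (b) any $\aleph_1$ conditions lie in some $P_{\alpha,\gamma}$ with $\gamma<\beta$. So let $\mu>\aleph_0$ and work in $V[G_\alpha]$.

*Case (a).* By induction on $\nu^*$, each $P_{\alpha,\gamma_\nu}$ with $\nu<\nu^*$ is $\mu^+$-c.c. So every club of $\mu^+$ that it adds is forced to contain a fixed old club. Put $J_\nu=[\gamma_\nu,\gamma_{\nu+1})$.

For $\nu<\nu^*$ and $\eta<\varepsilon$, player I maintains a $P_{\alpha,\gamma_\nu}$-name $\Pi_{\nu,\eta}$ of a play for $P_{\gamma_\nu,\gamma_{\nu+1}}$. It begins in round $\eta$, and he follows a winning strategy in it. Say that $i$ *joins* $\Pi_{\nu,\eta}$ if $\nu<i$ and $\eta$ is the first round in which $\operatorname{dom}p_i^\eta$ meets $J_\nu$. In this play, II's move at $i$ in round $\zeta$ is $p_i^\zeta{\restriction}J_\nu$, provided that $i$ has joined and $p_i^\zeta{\restriction}\gamma_\nu$ is in the generic set. Otherwise II repeats I's move.

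To find $q_i^\zeta$, player I goes through the small set of plays that $i$ has joined, in increasing order of $\nu$. On reaching $\nu$ he holds some $r\in P_{\alpha,\gamma_\nu}$ above all $p_i^\xi{\restriction}\gamma_\nu$, $\xi<\zeta$. He strengthens $r$ in $P_{\alpha,\gamma_\nu}$ to decide the condition $q$ and the ordinal $f$ prescribed at $i$ in $\Pi_{\nu,\eta}$. He replaces $r$ by $r\cup q$ and announces $(\nu,\eta,f)$. Completeness carries this process through limits. Finally, he guards the coordinates in the $J_\nu$ with $\nu\ge i$.

By diagonal intersection, this defines a move for almost all $i$. It also ensures that II's next moves in the auxiliary plays are legal.

At the end, choose clubs $E_{\nu,\eta}$ forced to witness that I has won $\Pi_{\nu,\eta}$. Let $E$ be a club of $j$ such that $j\in E_{\nu,\eta}$ for all $\nu<j$ and all $\eta$, and such that conditions played at any $i<j$ meet only $J_\nu$ with $\nu<j$.

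Let $i<j$ in $E\cap S$ be matched. They joined the same plays, all with $\nu<i$, and have the same announcements in them. No other $J_\nu$ is met by both sequences. Go through the joined plays as before, now deciding in each a common upper bound of the two sequences. Then add the guarded coordinates of both by 1.4(2).

*Case (b).* Use the same strategy with $\nu^*=\varepsilon$, choosing the $\gamma_\nu$ during the play. After round $\zeta$, let $\gamma_{\zeta+1}<\beta$ be a successor ordinal above $\gamma_\zeta$ and above all domains so far. Take suprema at limits. This is legitimate because the strategy refers to $J_\nu$ only after II has met it. $\square_{1.5}$

**1.6 Definition.** A *system* consists of a set $U\subseteq\chi$ of limit order type, some $\sigma<\mu$, pairwise disjoint sets $b_\emptyset,b_k,b_{k,l}\in[\chi]^{\le\theta}$, and names $\dot c_{k,l}$, for $k<l$ in $U$, such that the following hold.

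(a) The sets $b_\emptyset$, $b_\emptyset\cup b_k$ and $b_\emptyset\cup b_k\cup b_l\cup b_{k,l}$ are closed. Over the last of them, $\dot c_{k,l}$ is a nice name of an ordinal $<\sigma$.

(b) $l\in b_l$. The *layers* $b_l\cup\bigcup_{k<l}b_{k,l}$ lie above $b_\emptyset$, and each lies entirely below all later ones.

(c) All $b_\emptyset\cup b_k$ have the same type. We write $\mathbb S$ for the set of conditions with domain $\subseteq b_{\min U}$, and $s[k]$ for the copy of $s\in\mathbb S$ on $b_k$.

(d) For $g\in P_{b_\emptyset}$, $s,t\in\mathbb S$ and $\iota<\sigma$, the truth of the following does not depend on $k<l$:

$$(*)\qquad g\cup s[k]\cup t[l]\cup y\Vdash\dot c_{k,l}=\iota\quad\text{for some }y\text{ with }\operatorname{dom}y\subseteq b_{k,l}.$$

A system restricts to any subset of $U$ of limit order type.

**1.7 Definition/Claim.** Fix a system and a generic $G$. Let $G_\emptyset=G\cap P_{b_\emptyset}$, and order $\mathbb S$ as a quotient over $G_\emptyset$. Each $x_k=\{s:s[k]\in G\}$ is then $\mathbb S$-generic over $V[G_\emptyset]$. For $C\subseteq\sigma$, let $O_C$ be the set of $(s,t)$ for which $(*)$ holds with some $g\in G_\emptyset$ and $\iota\in C$.

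1) There are $s_*\in\mathbb S$ and $C\in[\sigma]^{\le2}$ such that every $s\ge s_*$ has extensions $t_0,t_1$ with $(t_0,t_1),(t_1,t_0)\in O_C$.

We take the first such pair $(s_*,C)$ in a fixed well ordering of $V_\chi$. It is the same for all restrictions of the system to initial segments.

2) Let $U^*=\{k\in U:s_*\in x_k\}$. Write $k\leftrightarrow l$ if both $x_k\times x_l$ and $x_l\times x_k$ meet $O_C$. A *clique* is a set $H\subseteq U^*$ such that $k\leftrightarrow l$ and $\dot c_{k,l}[G]\in C$ for all $k<l$ in $H$.

3) A set $X\subseteq U$ is *covered* if there are $\mu$ cliques such that every small clique $\subseteq X$ is included in one of them. This persists through complete forcing, which adds no small sets of ordinals.

4) The *clique forcing* consists of the small $w\subseteq\mu\times U$ all of whose sections $w(n)=\{k:(n,k)\in w\}$ are cliques, ordered by inclusion. It is $\mu$-complete, and it forces $U$ to be covered.

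5) The system is *ready at $\delta$* if $|U|\le\theta$, $\delta=\sup U$, $\operatorname{cf}(\delta)>\mu$, and $P_\delta$ forces every proper initial segment of $U$ to be covered. Its clique forcing can then serve as $\dot Q_\delta$, with $a_\delta$ the union of $b_\emptyset$ and the layers.

*Proof.* 1) Work in $V[G_\emptyset]$. Each $O_C$ is open in $\mathbb S^2$. The set $O_\sigma$ is dense, since $s[k]\cup t[l]$ can be extended over $G_\emptyset$ to decide $\dot c_{k,l}$.

If (1) fails, then for each $C\in[\sigma]^{\le2}$ the set of $s$ having no such $t_0,t_1$ is open dense. By completeness some $s$ lies in all these sets. Choose $(t_0,t_1)\ge(s,s)$ in some $O_{\{\iota\}}$, and then $(t_1',t_0')\ge(t_1,t_0)$ in some $O_{\{\iota'\}}$. The pair $t_0',t_1'$ gives a contradiction for $C=\{\iota,\iota'\}$.

4) Increasing unions of cliques are cliques. Any small clique can be put in an unused section of a condition. $\square_{1.7}$

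**1.8 Observation.**

1) Covered sets are closed under adding a point and under increasing unions of length $\le\mu$.

2) If a system is ready at $\delta$ and $\operatorname{cf}(\delta)>\mu^+$, then $P_\delta$ forces its clique forcing to be good.

*Proof.* 1) To add a point $k\in U^*$, use with each old clique $H$ also $\{k\}\cup\{l\in H:\{k,l\}\text{ is a clique}\}$. For a union of length $\mu$, take all the covers together. For a union of limit length $\nu^*<\mu$, with covers $\langle H^\nu_m:m<\mu\rangle$, use the cliques
$$\bigcup_{\xi<\nu^*}\ \bigcap_{\xi\le\nu<\nu^*}H^\nu_{f(\nu)}\qquad(f:\nu^*\to\mu).$$

2) Any $\mu^+$ conditions $w_i$ use only points from one proper initial segment. Fix a cover $\langle H_m:m<\mu\rangle$ of that segment. For each nonempty section $w_i(n)$, announce a pair $(n,m)$ with $w_i(n)\subseteq H_m$. Equal announcements imply that $w_i\cup w_j$ is a condition. This settles $\mu=\aleph_0$. For $\mu>\aleph_0$, player I plays the union of the earlier conditions and makes such announcements in every round. $\square_{1.8}$

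**1.9 Lemma.** Suppose $\operatorname{cf}(\delta)=\mu^+$, $\dot Q_\delta$ is the clique forcing of a system ready at $\delta$, and $b_\emptyset\subseteq\alpha<\delta$. If $P_{\alpha,\delta}$ is good in $V[G_\alpha]$, then so is $P_{\alpha,\delta+1}$.

*Proof.* Work in $V[G_\alpha]$, where $\mathbb S$, $s_*$, $C$ and $O_C$ are known. We may restrict to the dense set of pairs $(p,w)$ with $p\in P_{\alpha,\delta}$, $w\in V$ and $p\Vdash w\in\dot Q_\delta$.

Fix an increasing continuous sequence $\langle\gamma_i:i<\mu^+\rangle$, above $\alpha$ and cofinal in $\delta$, no term of which cuts a layer. Fix names $\langle\dot H^\nu_m:m<\mu\rangle$ of covers of $U\cap\gamma_\nu$, and a point $k^*\in U\setminus\gamma_0$. Assume first that $\mu>\aleph_0$.

*The strategy.* Let $K_i$ be the set of points $k\ge\gamma_i$ that have occurred so far in the second components played at $i$. When a point enters $K_i$, in round $\eta$, it receives a permanent label $(\eta,\xi)$ with $\xi<\mu$. Distinct points of $K_i$ receive distinct labels. Player I finds his move $(q,w)$ at $i$ as follows.

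(A) Below $\gamma_i$ he follows 1.4(4), with $d_i=\gamma_i$.

(B) For each label $(\eta,\xi)$ he runs a play of 1.4(4) that starts in round $\eta$ and has $d_i=\alpha\cup b_{k^*}$ for all $i$. If $k\in K_i$ has this label, he copies II's condition on $b_k$ to $b_{k^*}$, and copies the answer back. If no point of $K_i$ has this label, II repeats I's move at $i$ in that play.

(C) He guards all other coordinates below $\delta$, and lets $w$ be the union of the earlier second components. By 1.4(2), he now has an upper bound $(q,w)$ of the earlier moves.

(D) He chooses $\nu<i$ such that all points of $w$ below $\gamma_i$ are below $\gamma_\nu$. He strengthens $q$ so that, for each nonempty section $w(n)$, it forces $w(n)\cap\gamma_i\subseteq\dot H^\nu_m$ for a specific $m$.

Let $Z_i$ consist of the points of $w$, together with all $k,l$ such that $b_{k,l}$ meets $\operatorname{dom}q$. This set is small. For $k\in Z_i$ put $\varphi_i(k)=\{n:k\in w(n)\}$. Player I announces:

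(i) the ordinals prescribed in (A) and (B), the latter with their labels;

(ii) $\nu$, the pairs $(n,m)$ from (D), and some $\nu'<i$ with $\operatorname{dom}q\cap\gamma_i\subseteq\gamma_{\nu'}$;

(iii) for each $k\in K_i$, its label together with $\varphi_i(k)$;

(iv) what 1.2(2) prescribes for $\varphi_i$.

*Why it wins.* Take a club that works for all auxiliary plays and all uses of 1.2(2), and such that for $j$ in it everything played at any $i<j$ involves only coordinates and points below $\gamma_j$. Let $i<j$ in this club be matched. Let $w,w'$ be the unions of their second components, and let $K,K'$ be the final values of $K_i,K_j$.

By (ii), nothing played at $j$ meets $[\gamma_i,\gamma_j)$. By (iii), the labels give a bijection $k\mapsto k'$ from $K$ onto $K'$ such that $k\in w(n)$ iff $k'\in w'(n)$. We need an upper bound of all the first components that forces $w\cup w'\in\dot Q_\delta$.

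*Step 1: a symmetric upper bound.* By (A), the two sequences have a common upper bound below $\gamma_i$. By (B), for each $k\in K$ there is $s_k\in\mathbb S$ such that $s_k[k]$ bounds the $i$-th sequence on $b_k$, and $s_k[k']$ bounds the $j$-th sequence on $b_{k'}$. Take the union of all these conditions, and add the guarded coordinates of the two sequences, which are disjoint. By 1.4(2), the result $r$ is an upper bound of all the first components.

The condition $r$ forces that $w(n)$ and $w'(n)$ are cliques. By (ii), it also forces that $(w(n)\cup w'(n))\cap\gamma_i$ is a clique. What remains are the pairs $\{k,l\}\not\subseteq\gamma_i$ such that, for some $n$,
$$k\in w(n)\setminus w'(n),\qquad l\in w'(n)\setminus w(n).$$
Call these pairs *new*, and write $b_{k,l}$ for their sets regardless of order.

For a new pair, $\operatorname{dom}r$ misses $b_{k,l}$. Indeed, this set lies above $\gamma_i$, so $r$ can meet it only if a condition played at $i$ or at $j$ does. If one played at $i$ does, then in all late rounds $l\in Z_i\cap Z_j$ and $n\in\varphi_j(l)\setminus\varphi_i(l)$. This contradicts (iv). The case of $j$ is symmetric.

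*Step 2: $r$ forces $k\leftrightarrow l$ for each new pair other than the pairs $\{k,k'\}$.* Suppose $l=m'$ with $m\in K$; the case $k\in K$ is symmetric. Then $k$ and $m$ are distinct members of $w(n)$, so $r\Vdash k\leftrightarrow m$.

Let $d=\alpha\cup b_k\cup b_m\cup b_{m'}$, a closed set. The relation $k\leftrightarrow m$ depends only on $x_k$ and $x_m$, so $r{\restriction}d$ already forces it. Exchanging $b_m$ with $b_{m'}$ is an automorphism of $P_{\alpha,d}$. It fixes $r{\restriction}d$ and $x_k$, and exchanges $x_m$ with $x_{m'}$. Hence $r\Vdash k\leftrightarrow m'$.

*Step 3: the pairs $\{k,k'\}$.* For $k\in K$ we have $r\Vdash s_*\in x_k$, so $s_k$ is compatible with $s_*$. By 1.7(1), choose $t_0,t_1\ge s_k$ with $(t_0,t_1),(t_1,t_0)\in O_C$. Replace $r{\restriction}b_k$ by $t_0[k]$, and $r{\restriction}b_{k'}$ by $t_1[k']$. Do this for all $k\in K$ at once. The strengthened $r$ forces $k\leftrightarrow l$ for every new pair.

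*Step 4: the colours.* The set $b=\alpha\cup\bigcup_{k\in U}b_k$ is closed, and $r{\restriction}b$ forces all these relations. By completeness, strengthen $r$ on $b$ alone so that for each new pair $k<l$ it forces $(s,t)\in x_k\times x_l$ for a specific $(s,t)\in O_C$. Choose $y_{k,l}$ witnessing $(*)$ for this $(s,t)$, with $g\in G_\emptyset$ and $\iota\in C$.

The domains of the $y_{k,l}$ are disjoint from each other and from $\operatorname{dom}r$. So $r\cup\bigcup y_{k,l}$ is a condition. It forces $\dot c_{k,l}\in C$ for all new pairs, and hence forces $w\cup w'\in\dot Q_\delta$.

*The case $\mu=\aleph_0$.* Given $(p_i,w_i)$ for $i\in S$, label the points of each $K_i$ by integers and carry out (D) once. Make the announcements (ii)–(iv) constant on a stationary subset of a club as above. Apply the Knaster property of $P_{\alpha,\delta}$ finitely many times. This leaves an uncountable set on which the $p_i{\restriction}\gamma_i$ are pairwise compatible, as are, for each label, the copies on $b_{k^*}$ of the corresponding $p_i{\restriction}b_k$. Steps 1–4 apply to any $i<j$ in this set. $\square_{1.9}$

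**1.10 Conclusion.** Suppose that each $\dot Q_\delta$ is either forced by $P_\delta$ to be good, or is the clique forcing of a system ready at $\delta$. Then $P_{\alpha,\beta}$ is forced to be good whenever $\alpha<\beta\le\chi$ and $\operatorname{cf}(\alpha)\ne\mu^+$. In particular, $P_\chi$ is good.

*Proof.* By induction on $\beta$.

*Case 1: $\beta$ is a limit.* If $\operatorname{cf}(\beta)>\mu^+$, use 1.5(b). Otherwise use 1.5(a), with $\nu^*=\operatorname{cf}(\beta)$ and each $\gamma_{\nu+1}$ a successor ordinal.

*Case 2: $\beta=\delta+1$ and $\dot Q_\delta$ is forced to be good.* Use 1.5(a), cutting at $\delta$.

*Case 3: otherwise.* Then $\beta=\delta+1$ and $\dot Q_\delta$ is a clique forcing. By 1.8(2), $\operatorname{cf}(\delta)=\mu^+$, so $\alpha<\delta$. Choose a successor $\alpha'\in(\alpha,\delta)$ above $b_\emptyset$. By the induction hypothesis and 1.9, $P_{\alpha',\beta}$ is good. Use 1.5(a), cutting at $\alpha'$. $\square_{1.10}$

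**1.11 Theorem** (Shelah). Suppose $\mu=\mu^{<\mu}<\kappa<\chi$ and $\chi$ is strongly inaccessible Mahlo. If $\mu>\aleph_0$, fix a limit ordinal $\varepsilon<\mu$.

1) Some $\mu$-complete forcing notion of cardinality $\chi$ forces the following.

(a) $2^\mu=\chi$, and $\chi\to[\kappa]^2_{\sigma,2}$ for every $\sigma<\mu$.

(b) If $Q$ is $\mu$-complete, has cardinality $<\kappa$ and satisfies $*^\varepsilon_\mu$ (for $\mu=\aleph_0$: is Knaster), then any family of fewer than $\kappa$ dense subsets of $Q$ is met by a directed subset of $Q$.

Every regular cardinal remains regular, except possibly those in $(\nu^+,2^\nu]$ for $\nu\in(\kappa,\chi)$ a singular limit of inaccessibles. So if $2^\nu=\nu^+$ for these $\nu$, all cardinals and cofinalities are preserved.

2) The same holds with "$(<\mu)$-strategically complete" in place of both occurrences of "$\mu$-complete".

For the proof we still have to find systems and to guess them.

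**1.12 Claim.** Suppose $P_\chi$ is $\mu^+$-c.c., $\sigma<\mu$, and $\dot c$ names a function $[\chi]^2\to\sigma$. Then for some inaccessible $\lambda\in(\theta,\chi)$ there is a system on an unbounded subset of $\lambda$, with each of its sets and names in $V_\lambda$, such that $\Vdash\dot c_{k,l}=\dot c(k,l)$.

*Proof.* We use the end-homogeneity argument of Erdős and Rado. For $k<l<\chi$, the chain condition gives a closed set $A(k,l)\ni l$ of size $\le\theta$ and a nice $P_{A(k,l)}$-name $\dot c_{k,l}$ for $\dot c(k,l)$. By the *type of $(k,l)$* we mean the type of $A(k,l)$ together with the renamed $\dot c_{k,l}$.

As $\chi$ is Mahlo, there is $M\prec(H(\chi^+),\in)$ containing these assignments such that $\lambda=M\cap\chi$ is inaccessible and above $\theta$. Then $M\cap V_\chi=V_\lambda$.

By induction on $i<\lambda$ we choose an increasing continuous sequence of $\rho_i<\lambda$, and points $k_i\in[\rho_i,\rho_{i+1})$. We write $A_i=A(k_i,\lambda)$. At step $i$ let $D=\{\lambda\}\cup\bigcup_{j<i}A_j$, so that $D\cap\lambda\subseteq\rho_i$. There is an order preserving $\pi_i:D\to\lambda$, the identity on $D\cap\lambda$, such that $k_i:=\pi_i(\lambda)\ge\rho_i$ and, for all $j<i$,
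$$\pi_i[A_j]=A(k_j,k_i),\qquad (k_j,k_i)\text{ has the type of }(k_j,\lambda).$$
Indeed, these demands on the increasing enumeration of $\pi_i[D\setminus\lambda]$ can be stated with parameters in $M$. The enumeration of $D\setminus\lambda$ itself satisfies them, so some sequence in $M$ does. Choose $\rho_{i+1}$ above $\operatorname{ran}\pi_i$ and $A_i\cap\lambda$.

By Fodor's lemma on the ordinals of cofinality $\theta^+$, the set $A_i\cap\rho_i$ has a constant value $b_\emptyset$ on a stationary set. Thin this to an unbounded $W$ on which the $A_i$ form a $\Delta$-system, with root $A$. Then $A\cap\lambda=b_\emptyset$ and $\lambda\in A$. Remove the first two elements $j_0,j_1$ from $W$. For $j<i$ in $W$ put
$$L_i=A_i\cap[\rho_i,\lambda),\quad R_i=\pi_i[A\setminus\lambda],\quad b_{k_i}=L_i\cup R_i,\quad b_{k_j,k_i}=\pi_i[A_j\setminus(\lambda\cup A)].$$
All four sets lie in $[\rho_i,\rho_{i+1})$, we have $k_i\in R_i$, and
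$$A(k_j,k_i)=b_\emptyset\cup L_j\cup R_i\cup b_{k_j,k_i}.$$
The sets $b_\emptyset$, $\;b_\emptyset\cup L_i=A_i\cap\lambda$ and $b_\emptyset\cup R_i=A(k_{j_0},k_i)\cap A(k_{j_1},k_i)$ are intersections of closed sets, hence closed. This gives 1.6(a) and (b).

For fixed $i$, the sets $b_{k_j,k_i}$ are disjoint from each other and from $R_i$. So $L_i$ meets at most $\theta$ of them. By the free set theorem, we may assume that it meets none with $j\in W$. All the required disjointness now holds.

Thin $W$ once more, so that the following do not depend on $i$:

- the type of $(k_i,\lambda)$, and the positions of $b_\emptyset$, $L_i$ and $A\setminus\lambda$ in $A_i$;
- the type of $b_\emptyset\cup b_{k_i}$, and the positions of $L_i$ and $R_i$ in it.

This gives 1.6(c). For (d), the condition in $(*)$ forces a value of $\dot c_{k_j,k_i}$ iff its restriction to $A(k_j,k_i)$ does. That restriction is
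$$g\cup(s[k_j]{\restriction}L_j)\cup(t[k_i]{\restriction}R_i)\cup y.$$
The order isomorphism onto any other $A(k_{j'},k_{i'})$ carries the name to the corresponding name. It carries this condition to one of the same form, with the same $g,s,t$. $\square_{1.12}$

**1.13 Fact.** There is a $\theta^+$-complete, $\chi$-c.c. forcing $\mathbb R$ of cardinality $\chi$ that preserves regular cardinals as stated in 1.11 and keeps $\chi$ Mahlo. It adds a function $F$ on $\chi$ such that:

$(\otimes)$ If $\lambda\in(\theta,\chi)$ is inaccessible, $B\subseteq\lambda$ is unbounded and $h:[B]^2\to\lambda$, then some $U\subseteq B$ of order type $\theta$ satisfies $F(\delta)=h{\restriction}[U\cap\delta]^2$ for every limit point $\delta\le\sup U$ of $U$.

*Proof.* A condition is a partial function $r$ on $\chi$ with $r(\delta)\subseteq[\delta]^2\times\delta$, such that $\operatorname{dom}r\cap\lambda$ is bounded in $\lambda$ for every inaccessible $\lambda\in(\theta,\chi]$. The order is inclusion, and $F$ is the union of the generic set. Clearly $\mathbb R$ is $\theta^+$-complete and has cardinality $\chi$.

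For $(\otimes)$, start from any condition $r_0$. Build increasing $r_\zeta$ for $\zeta\le\theta$, and $k_\zeta<\lambda$ for $\zeta<\theta$. Let $r_{\zeta+1}$ force $k_\zeta\in\dot B$ and decide $\dot h(k_\eta,k_\zeta)$ for all $\eta<\zeta$. Here $k_\zeta$ is chosen above $\operatorname{dom}r_\zeta\cap\lambda$, the earlier points, and the values decided earlier. At a limit $\zeta$, the ordinal $\delta=\sup_{\eta<\zeta}k_\eta$ is in no earlier domain. So we can take the union and assign to $\delta$ the part of $\dot h$ decided so far. Then $r_\theta$ forces that $U=\{k_\zeta:\zeta<\theta\}$ is as required.

For preservation, let $\varrho<\chi$ be an infinite cardinal. Let $\nu$ be the supremum of the inaccessibles in $(\theta,\varrho]$, or $0$ if there are none. Factor $\mathbb R$ at $\nu$. The upper factor is complete up to the first inaccessible above $\varrho$ and $\theta$. The lower factor has size $\le2^\nu$, and has size $\nu$ if $\nu$ is inaccessible. By Easton's lemma, every new $\varrho$-sequence of ordinals is added by the lower factor.

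So inaccessibles remain inaccessible. Also, if a regular $\tau$ acquires cofinality $\varrho<\tau$, then $\nu$ is singular and $\nu<\varrho<\tau\le2^\nu$.

Finally, given conditions $r_\lambda$ for the inaccessible $\lambda<\chi$, Fodor's lemma makes $r_\lambda{\restriction}\lambda$ constant on a stationary set. Two sufficiently distant members of this set have compatible conditions. So $\mathbb R$ is $\chi$-c.c., and $\chi$ remains Mahlo. $\square_{1.13}$

**Proof of 1.11.** We prove both parts together, reading "complete" in the appropriate sense. Force with $\mathbb R$, and call the resulting universe $V$. We define an iteration there. The required forcing is $\mathbb R*\dot P_\chi$.

*Stage A: the iteration.* Fix a bijection $e:\chi\to V_\chi$ that lists sets in order of rank, so that $e[\lambda]=V_\lambda$ for inaccessible $\lambda$. A function $h$ on $[U]^2$ *codes* a system on $U$ if
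$$e(h(k,l))=\langle\sigma,b_\emptyset,b_k,b_l,b_{k,l},\dot c_{k,l}\rangle\quad\text{for all }k<l\text{ in }U.$$
Split $\{\delta<\chi:\operatorname{cf}(\delta)=\theta^+\}$ into stationary sets $S_z$, for $z\in V_\chi$. At stage $\delta$ proceed as follows.

- If $F(\delta)$ codes a system ready at $\delta$, use its clique forcing. In this case $\operatorname{cf}(\delta)\le\theta$.
- If $\delta\in S_z$, where $z=(a,\dot Q)$ is a legal choice under 1.3 and $P_\delta$ forces $\dot Q$ to be good, use $z$.
- Otherwise add a Cohen subset of $\mu$, with $a_\delta=\emptyset$. This forcing is good, since I can announce the conditions themselves.

By 1.4 and 1.10, $P_\chi$ is complete and $\mu^+$-c.c., so it preserves all cofinalities. It has cardinality $\chi$ and adds $\chi$ subsets of $\mu$. Hence it forces $2^\mu=\chi$.

*Stage B: the partition relation.* Let $\dot c$ name a colouring $[\chi]^2\to\sigma$, with $\sigma<\mu$. Take a system from 1.12 and apply $(\otimes)$ to its code. We obtain a subsystem on a set $U$ of order type $\theta$ such that $F(\delta)$ codes its restriction to $U\cap\delta$, for every limit point $\delta\le\sup U$.

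We show by induction on those limit points $\delta$ with $\operatorname{cf}(\delta)>\mu$ that this restriction is ready at $\delta$. Suppose that in some $V[G_\delta]$ a proper initial segment of $U\cap\delta$ is not covered, and take the shortest one. By 1.8(1), it is $U\cap\delta'$ for a limit point $\delta'<\delta$ of cofinality $>\mu$. By the induction hypothesis its clique forcing was used at stage $\delta'$. So it is covered, a contradiction.

In particular, the clique forcing of $U$ is used at stage $\sup U$, and so $U^*$ is a union of $\mu$ cliques. Every condition misses $b_k$ for all but a small set of $k$, and we can add $s_*[k]$ at any such $k$. So by density over $V[G_\emptyset]$, the set $U^*$ is unbounded in $U$. As $\theta>\mu$ is regular, one of the cliques has order type $\theta>\kappa$. On it the colouring takes its values in $C$, and $|C|\le2$.

*Stage C: the axiom.* Let $\dot Q$ name a good forcing of cardinality $<\kappa$, with its universe padded to $\theta$, and let names of fewer than $\kappa$ dense sets be given. By the chain condition and $\theta^{<\mu}=\theta$, there is a closed $a$ of size $\le\theta$ such that $\dot Q$, the dense sets and completeness strategies for $\dot Q$ all have $P_a$-names.

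Suppose $\mu>\aleph_0$, and fix a $P_\chi$-name of a winning strategy in $*^\varepsilon_\mu[\dot Q]$. A move, a partial or full play, and a club of $\mu^+$ are each coded by $\mu^+$ ordinals below $\theta$. So each has a nice $P_\gamma$-name for some $\gamma<\chi$, and for each $\gamma$ there are fewer than $\chi$ such names.

To each name of a partial play, assign a name of the strategy's answer. To each name of a full play, assign a name of a club witnessing the win whenever that play follows the strategy. A club of $\delta<\chi$ is closed under these assignments. If such a $\delta$ has cofinality $\theta^+$, every play in $V[G_\delta]$ has a name at an earlier stage. So the assignments define a winning strategy in $V[G_\delta]$. For $\mu=\aleph_0$, argue in the same way, assigning to each $\omega_1$-sequence of conditions an uncountable set of indices witnessing the Knaster property.

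Hence for some $\delta\in S_{(a,\dot Q)}$ above $a$, the forcing $P_\delta$ makes $\dot Q$ good. Then $\dot Q_\delta=\dot Q$, and the generic set added at stage $\delta$ meets all the given dense sets. $\square_{1.11}$
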